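# Operations in cosimplicial homology spectral sequences at all primes, and their completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ we construct Dyer–Lashof operations in the mod $p$ homology spectral sequence of a cosimplicial $E_{n+1}$-space, $1\le n\le\infty$. We compute their differentials and prove that they converge to the usual operations. For $n=\infty$ we find the exact range of pages in which each operation takes values. We also calculate the entire spectral sequence of a free cosimplicial $E_\infty$-algebra. It follows that these operations, the product and the differentials generate all natural operations for such algebras, and we obtain all the relations on $E^2$.

## 1. Introduction

Fix a prime $p$ and an $E_{n+1}$ operad $\mathcal C$, with $1\le n\le\infty$. The letter $Q$ denotes a Dyer–Lashof operation and $d$ its degree. Thus $Q=Q^j$ and $d=j$ if $p=2$, while $Q=\beta^\epsilon Q^j$ and $d=2j(p-1)-\epsilon$ if $p$ is odd.

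The *index* of $Q$ in degree $k$ is $i=d-(p-1)k$. We say that $Q$ is *defined* in degree $k$ if $0\le i\le n(p-1)$. It is *top* if in addition $i>(n-1)(p-1)$, which never happens for $n=\infty$. Put
$$\varphi(t)=\max(pt,\ t+d).$$
For classes $x,y\in E^2$, an *arrow* $x\rightsquigarrow y$ of *length* $r\ge2$ means that both survive to $E^r$ and that $\delta^rx=y$ there.

**Theorem 1.1.** *Let $X$ be a cosimplicial $\mathcal C$-space, with mod $p$ homology spectral sequence $E^r$. Suppose that $Q$ is defined and not top in degree $t-s$, with index $i$. For $r\ge 2$ set*
$$s'=\max(ps-i,\,s),\qquad \rho=\max\bigl(2,\min(r,s+1)\bigr),$$
$$v=1+\varphi(t+r-1)-\varphi(t),\qquad w=\begin{cases}2+\varphi(t)-\varphi(t-\rho+2)& i\ge p-1,\\ 2+(i+1)(\rho-2)& i<p-1.\end{cases}$$

(a) *There is a natural homomorphism $Q:E^2_{-s,t}\to E^2_{-s',\varphi(t)}$. We have $w\le v$, and $Q$ induces*
$$Q:E^r_{-s,t}\to E^l_{-s',\varphi(t)}\qquad\text{for every } l\in[w,v].$$

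(b) *If $x\in E^2_{-s,t}$ and $x\rightsquigarrow y$ has length $r$, then $Qx\rightsquigarrow\pm Qy$, with length $v$. If $p$ is odd and $t-s=2j$, then also $x^{p-1}y\rightsquigarrow c\,\beta Q^jy$ for some $c\in\mathbb F_p^\times$, with length $(p-1)(r-1)+1$.*

(c) *If $z\in H_*(\operatorname{Tot}X)$ is detected by $x\in E^2_{-s,t}$, then $Qz$ is detected by $Qx$.*

(d) *If $n=\infty$ and $t\ge s$, then neither end of the interval $[w,v]$ can be extended.*

The operations applied to $y$ in (b) may be top. These are constructed along with the others and are studied in Section 8.

We call $Q$ *vertical* if $d\ge(p-1)t$ and *horizontal* if $d\le(p-1)t$. At an odd prime, the theorem gives in particular
$$\begin{aligned}\beta^\epsilon Q^j&:E^r_{-s,t}\to E^r_{-s,\;t+2j(p-1)-\epsilon}&&2j>t,\\ \beta^\epsilon Q^j&:E^r_{-s,t}\to E^w_{-s-(t-2j)(p-1)-\epsilon,\;pt}&&t-s+\epsilon\le 2j\le t.\end{aligned}$$

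Our second theorem shows that this structure is complete. Let $\mathbb P$ be the free algebra functor for the operad of chains on $\mathcal C$. The basic sequences in the statement are the usual admissible sequences of large enough excess (§1.2).

**Theorem 1.2.** *Let $n=\infty$ and let $Y$ be a cosimplicial chain complex over $\mathbb F_p$.*

(a) *$E^2(\mathbb PY)$ is the free graded commutative algebra on the classes $Q^Ix$. Here $x$ runs over a bihomogeneous basis of $E^2(Y)$, and $I$ is basic in the total degree of $x$.*

(b) *If $E^2(Y)$ is finite dimensional in each bidegree, then from $E^2$ on, the spectral sequence of $\mathbb PY$ is the tensor product of the elementary spectral sequences listed in Section 7.*

By [CLM, I.4], the reduced chains $Y$ of a pointed, levelwise connected cosimplicial space $X$ give a model $\mathbb PY$ for the chains of $\Omega^\infty\Sigma^\infty X$. So the theorem computes every page and every differential for $\Omega^\infty\Sigma^\infty X$ from those for $X$.

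For $p=2$ and $n=\infty$, operations $E^r\to E^w$ were constructed by Turner [Tu] and then by Hackney [H1]. Still at $p=2$, Hackney proved convergence [H2] and treated $E_{n+1}$-spaces for $n\ge2$ [H3]. The mod 2 differentials in Theorem 1.1(b) can be read from his calculation of the quadratic construction [H1, Proposition 9.1]. When $p=2$ and $r\le s+1$, our $w$ equals his. When $r>s+1$ and $t-s<j<t$, the operation $Q^j$ already takes values on page $\max(r,\,s+1+t-j)$, which comes before his page $r+t-j$. Our main additions are the odd primes and the calculation of all extended powers in Theorem 1.2. As far as we know, the latter is new even at $p=2$.

Vertical operations in Eilenberg–Moore spectral sequences appear in [LM] and [Bah]. First quadrant Steenrod operations are treated by Singer [Si] and, at odd primes and with a Kudo theorem, by Sawka [Sa]. Related operations in other spectral sequences are studied by Donovan [Do] and Balderrama [Bal]. The purely horizontal part of Theorem 1.2(a) recovers Priddy's calculation of the right derived functors of the symmetric algebra [Pr].

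Our method combines filtration estimates of the kind used by Singer and Turner with the universal examples of Bousfield and Kan, used as in [H1]. Section 4 adapts May's proof of the transgression theorems [May, §3]. The tensor decomposition in Section 7 follows the classical pattern of Borel, Cartan and Kudo.

### 1.1. The Spectral Sequence and Heights

Spaces are simplicial sets, and $N_*$ denotes normalized chains over $\mathbb F=\mathbb F_p$. Chain complexes are $\mathbb Z$-graded. We write $C$ for conormalization and $\pi^*$ for the cohomology of $C$. For a cosimplicial chain complex $Y$, let
$$TY=\operatorname{Hom}_\Delta(N_*\Delta^\bullet,Y).$$
This is the product total complex of $CY$. Let $F^s\subset TY$ consist of the maps that vanish on chains of dimension less than $s$. The resulting spectral sequence has $E^1=CH_*Y$ and $E^2_{-s,t}=\pi^sH_tY$.

We call $s$ the *column*, $t$ the *height* and $t-s$ the *degree*. Define $G^t\subset TY$ to be $F^{t-k}$ in degree $k$. A class of height $t$ in $E^2$ is represented by a *2-cycle*, that is, a chain $a\in G^t$ with $\partial a\in G^{t+1}$. Two such chains represent the same class exactly when their difference lies in
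$$G^{t+1}+\partial G^t.\tag{1}$$

For $x$ in column $s$, an arrow $x\rightsquigarrow y$ of length $r$ amounts to a representative $a\in F^s$ of $x$ such that $\partial a$ lies in $F^{s+r}$ and represents $y$.

We write $E^r=Z^r/B^r$, where $B^r\subset Z^r$ are subspaces **of $E^2$**. In column $s$, the space $B^r$ consists of the classes of boundaries $\partial a\in F^s$ with $a\in F^{s-r+1}$. Since $F^0=TY$, we have $B^r=B^\rho$ in that column.

For $Y=N_*X$ there is a natural map $\alpha:H_*\operatorname{Tot}X\to H_*TY$, which is the identity for constant $X$ [Bo, §2]. A class $z$ is *detected* by $x\in E^2_{-s,t}$ if $\alpha(z)$ is represented by a cycle in $F^s$ whose class is $x$. We allow $x=0$.

### 1.2. Classical Operations

As usual, the symmetric groups act freely on $\mathcal C$, and $\mathcal C(0)$ is a point. Put
$$\mathcal O=N_*\mathcal C,\qquad \mathbb P_mV=\mathcal O(m)\otimes_{\Sigma_m}V^{\otimes m},\qquad \mathbb P=\bigoplus_m\mathbb P_m.$$
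We call $m$ the *weight*. Since $\mathbb P$ preserves quasi-isomorphisms and $\mathbb F$ is a field, there is a monad $\mathbb T$ on graded vector spaces with $H_*\mathbb PV\cong\mathbb TH_*V$ naturally.

We use two classical results. Angle brackets denote linear span. Let $K=\langle u,\partial u\rangle$ be the acyclic complex with $|u|=k$.

**Fact A** ([May, §§2–3], [CLM, I.1 and III.1]). *An operation $Q$ defined in degree $k$ is given by a class $Qu\in H_{k+d}\mathbb P_p\langle u\rangle$. This maps to the $E_\infty$ class of the same name in $H_*(\Sigma_p;\langle u\rangle^{\otimes p})$. The operation is additive if it is not top, and it is the $p$th power if $i=0$.*

*The operations commute with suspension in the following sense. Suppose that $Q$ is also defined in degree $k-1$. If the boundary of $U\in\mathbb P_pK$ is a cycle of $\mathbb P_p\langle\partial u\rangle$ representing $Q(\partial u)$, then the image of $U$ in $\mathbb P_p\langle u\rangle$ represents $\pm Qu$.*

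The top operations are Cohen's $\xi_n$ and $\zeta_n$.

Consider $Q^I=\beta^{\epsilon_1}Q^{j_1}\cdots\beta^{\epsilon_\ell}Q^{j_\ell}$, where all $\epsilon_b=0$ if $p=2$. Write $\ell(I)$ for its length and $|I|$ for its degree. Apply it to a class of degree $k$, and write the index of the $b$th factor on its input as $\nu_b(p-1)-\epsilon_b$. Lowering $k$ by one raises every $\nu_b$ by one.

The sequence $I$ is *admissible* if $\nu_{b-1}\le\nu_b-\epsilon_b$ for all $b>1$. This is the usual condition $j_{b-1}\le pj_b-\epsilon_b$. An admissible sequence is *allowable* in degree $k$ if $\nu_1\ge\epsilon_1$, and *basic* in degree $k$ if $\nu_1>0$. The empty sequence is both allowable and basic.

Write $\operatorname{Sym}$ for the free graded commutative algebra, which means the polynomial algebra if $p=2$.

**Fact B** ([CLM, I.4.1]; in arbitrary degrees, [BMMS, IX.2.1]). *For $n=\infty$, the algebra $\mathbb TV$ is $\operatorname{Sym}$ of the span of the symbols $Q^Ix$, where $x$ runs over a homogeneous basis of $V$ and $I$ is basic in degree $|x|$.*

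### 1.3. Spheres and Universal Examples

The *sphere* $S_{st}$ is the cosimplicial graded vector space whose conormalization is spanned by one element $\iota$ of bidegree $(-s,t)$. We also regard it as a cosimplicial chain complex with zero differential.

The Dold–Kan correspondence matches cochain homotopies with cosimplicial homotopies, and every functor applied levelwise preserves the latter [DP]. Hence a class in $\pi^sV_t$ determines a map $S_{st}\to V$ up to homotopy. Moreover, a basis of $\pi^*V$ gives a homotopy equivalence from a sum of spheres to $V$. We also use the Eilenberg–Zilber isomorphism $\pi^*V\otimes\pi^*V'\cong\pi^*(V\otimes V')$.

For $r\ge2$, let
$$D_{rst}=\Sigma^{t-s}\bigl(N_*\operatorname{sk}_{s+r-1}\Delta^\bullet/N_*\operatorname{sk}_{s-1}\Delta^\bullet\bigr)$$
be the Bousfield–Kan example ([BK, §5], [H1, §2]). Its conormalization is a staircase with $2r$ generators. The page $E^1=E^2$ has a basis $x\rightsquigarrow y$ of length $r$, with $x$ in bidegree $(-s,t)$.

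Every arrow of this shape in any $Y$ is the image of this one under a map $D_{rst}\to Y$. To get the map, send the generators of degree $t-s$ to the first $r$ components of a representing chain. For $t\ge s$, the complex $D_{rst}$ is the reduced chain complex of a pointed cosimplicial space $\mathbf D_{rst}$.

### 1.4. Outline

Section 2 contains the filtration estimate. Sections 3–5 prove parts (a)–(c) of Theorem 1.1; parts (a) and (b) are proved for all cosimplicial $\mathcal O$-algebras. Sections 6 and 7 prove Theorem 1.2 and its consequences. Section 8 treats the top operations, and Section 9 proves sharpness.

## 2. The Operad Action on the Total Complex

Let $\mathcal E$ be the Barratt–Eccles chain operad, so that $\mathcal E(m)$ is a free resolution of $\mathbb F$ over $\Sigma_m$. Berger and Fresse [BF] show that the normalized cochains of a simplicial set are naturally an $\mathcal E$-algebra, and that an element of $\mathcal E(2)_0$ gives the cup product. Dually, $N_*\Delta^\bullet$ is a cosimplicial $\mathcal E$-coalgebra.

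Put $\mathcal P=\mathcal O\otimes\mathcal E$. If $Y$ is a cosimplicial $\mathcal O$-algebra, then $TY$ is a $\mathcal P$-algebra by convolution, as in [HS]:
$$(o\otimes\varepsilon)(a_1,\dots,a_m)(c)=\pm\, o\bigl((a_1\otimes\dots\otimes a_m)(\varepsilon\cdot c)\bigr).$$
The augmentation $\mathcal P\to\mathcal O$ is a quasi-isomorphism of $\Sigma$-free operads, so Facts A and B apply to $\mathcal P$. For constant $Y$, the action on $TY=Y^0$ factors through this augmentation.

**Lemma 2.1.** *Let $e\in\mathcal P(m)$. Let $a_b\in F^{s_b}$ have degree $t_b-s_b$, for $1\le b\le m$. Then*
$$e(a_1,\dots,a_m)\in G^{t_1+\dots+t_m}\cap F^{\max s_b}.$$

*Proof.* We may take $e=o\otimes\varepsilon$. By naturality, a cosimplicial map vanishes on $q$-chains if it vanishes on the top simplex $c$ of $\Delta^q$. The chain $\varepsilon\cdot c$ is a sum of tensors of faces, whose dimensions satisfy $q_b\le q$ and $\sum q_b=q+|\varepsilon|\le q+|e|$.

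Such a tensor contributes only if $q_b\ge s_b$ for all $b$. This forces $q\ge\max s_b$ and $q\ge\sum s_b-|e|$. Adding the degree of $e(a_1,\dots,a_m)$ to the second bound gives $\sum t_b$. ∎

A vertex of $\mathcal C(2)$ and the cup product give a filtered product on $TY$. Each $\delta^r$ is therefore a derivation. On $E^2$, this is the Alexander–Whitney product of the cosimplicial algebra $H_*Y$.

The product on $E^2$ is associative, unital and graded commutative. Indeed, $H_0\mathcal P(m)=\mathbb F$, so the two sides of each identity differ by some $(\partial h)(a_1,\dots,a_m)$ with $h\in\mathcal P(m)_1$. For 2-cycles $a_b$, Lemma 2.1 puts this element in the subspace (1).

## 3. Operations on the $E^2$ Page

Let $Q$ be defined in degree $k=t-s$, possibly top, and put $S=S_{st}$. Choose $e\in\mathcal P(p)_i$ such that $e\otimes u^{\otimes p}$ is a cycle representing $Qu$. Then $(\partial e)(a,\dots,a)=0$ for every chain $a$ of degree $k$. We abbreviate $e(a,\dots,a)$ to $e(a)$.

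If $a\in F^s$, then $e(a)$ has degree $k+d$ and lies in $G^{pt}\cap F^s$. In that degree, this intersection is $G^{\varphi(t)}=F^{s'}$. In particular, the cycle $e(\iota)\in T\mathbb PS$ gives a class
$$q\in E^2_{-s',\varphi(t)}(\mathbb PS)\subset\pi^*\mathbb TS.$$
Another choice of $e$ changes $e(\iota)$ by $\partial(g(\iota))$ for some $g\in\mathcal P(p)_{i+1}$. Since $g(\iota)\in G^{\varphi(t)}$, the class $q$ does not change.

**Definition 3.1.** Let $A$ be a cosimplicial $\mathbb T$-algebra, such as $H_*Y$ for a cosimplicial $\mathcal O$-algebra $Y$. Given $x\in\pi^sA_t$, choose a map $S\to A$ representing it. Define $Qx$ to be the image of $q$ under $\mathbb TS\to\mathbb TA\to A$.

By §1.3, this is well defined and natural in $A$.

**Lemma 3.2.** *If the 2-cycle $a\in TY$ represents $x$, then $e(a)$ is a 2-cycle representing $Qx$.*

*Proof.* Each term of $\partial(e(a))$ has one input $\partial a\in F^{s+2}$. By Lemma 2.1 it lies in $G^{\varphi(t)+1}$, so $e(a)$ is a 2-cycle. Let $a_s$ be the component of $a$ in column $s$. The same lemma gives $e(a)\equiv e(a_s)$ modulo $G^{\varphi(t)+1}$.

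Let $L$ be the cosimplicial graded vector space whose conormalization has as basis an element $\lambda$ of bidegree $(-s,t)$ and its coboundary. Since $a_s$ is a vertical cycle, $\lambda\mapsto a_s$ defines a map $L\to Y$. The horizontal coboundary of $a_s$ is a vertical boundary. So the induced map on homology factors as $L\to S\to H_*Y$, where $\lambda\mapsto\iota$ and the second map represents $x$.

Both $e(\lambda)$ and its boundary lie in $G^{\varphi(t)}$. Thus $e(\lambda)$ defines a class in $E^1(\mathbb PL)=C\mathbb TL$, whose image in $E^1(Y)$ is the class of $e(a_s)$. The map $\mathbb TL\to H_*Y$ factors through $\mathbb TS$, where $e(\lambda)$ goes to $e(\iota)$. Hence that image represents $Qx$. ∎

In particular, $Qx=x^p$ when $i=0$.

**Proposition 3.3.** *The operation $Q$ is additive on $E^2_{-s,t}$ if it is not top, or if $s>0$.*

*Proof.* For $s=0$, it is the restriction of the classical operation on $H_tY^0$. For $i=0$, it is the $p$th power in a graded commutative algebra, on classes of even degree if $p$ is odd. In the remaining cases $s'<ps$.

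A sum $x+x'$ is represented by $S\to S\oplus S\to H_*Y$, where the first map is the diagonal. The complex $\mathbb P_p(S\oplus S)$ is the direct sum of two copies of $\mathbb P_pS$ and the cross terms
$$\mathcal O(p)\otimes_{\Sigma_b\times\Sigma_{p-b}}S^{\otimes p},\qquad 0<b<p.$$
The groups here have order prime to $p$. So each cross term is a retract of $\mathcal O(p)\otimes S^{\otimes p}$, whose $E^2$ page lies in column $ps$. The image of $q$ is therefore the sum of the two copies of $q$. ∎

## 4. Differentials and Indeterminacy

Let $x\rightsquigarrow y$ be an arrow of length $r$, with $x\in E^2_{-s,t}(Y)$ and $k=t-s$. Choose a chain $a$ realizing it. Then $a\in G^t$ and $\partial a\in G^{t+r-1}$.

The complex $M=\mathcal P(p)\otimes_{\Sigma_p}K^{\otimes p}$ is acyclic. Let $M^b$ be the subcomplex spanned by the tensors with at least $b$ factors $\partial u$. Substituting $a$ for $u$ gives a chain map $M\to TY$, which we write as $U\mapsto U(a)$.

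**Proposition 4.1.** *If $Q$ is defined in degrees $k$ and $k-1$, then $Qx\rightsquigarrow\pm Qy$, with length $1+\varphi(t+r-1)-\varphi(t)$.*

*Proof.* Represent $Q(\partial u)$ by $e'\otimes(\partial u)^{\otimes p}$, and choose $U\in M$ with this boundary. By Fact A, $U\equiv\pm e\otimes u^{\otimes p}$ modulo $M^1$, where $e\otimes u^{\otimes p}$ represents $Qu$.

By Lemma 2.1, elements of $M^1$ of degree $k+d$ map into $G^{pt+r-1}\cap F^{s+r}\subset G^{\varphi(t)+1}$. Also
$$\partial U(a)=e'(\partial a)\in G^{\varphi(t+r-1)}\subset G^{\varphi(t)+1}.$$
So $U(a)$ is a 2-cycle. By Lemma 3.2, it represents $\pm Qx$ and its boundary represents $Qy$. ∎

**Proposition 4.2.** *If $p$ is odd and $k=2j$, then $x^{p-1}y\rightsquigarrow c\,\beta Q^jy$ for some $c\ne0$, with length $(p-1)(r-1)+1$.*

*Proof.* The operation $\beta Q^j$ has index $p-2$ in degree $k-1$. Represent it by $e'\otimes(\partial u)^{\otimes p}=\partial U$. Then $|U|=pk-1$, so $U\in M^1$.

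This is the bottom degree of $M^1/M^2$, and the homology there is spanned by the product $u^{p-1}\partial u$. After changing $U$ by a boundary, we may assume that $U\equiv c'u^{p-1}\partial u$ modulo $M^2$.

Suppose that $c'=0$. Map $M$ to the analogous complex $\bar M$ formed with $\mathcal E(p)$. For $2\le b<p$, the homology of $\bar M^b/\bar M^{b+1}$ is that of $\Sigma_{p-b}\times\Sigma_b$ with coefficients in the sign representation of $\Sigma_b$. This vanishes, so $\bar M^p\to\bar M^2$ is a quasi-isomorphism. It follows that $\beta Q^j(\partial u)=0$ in $H_*\bar M^p$, contrary to Fact B. Thus $c'\neq0$.

By Lemma 2.1, $M^2$ maps into $G^{pt+2(r-1)}$. So $U(a)$ represents $c'x^{p-1}y$, in height $pt+r-1$. Its boundary represents $\beta Q^jy$. This operation is horizontal, so the latter class has height $p(t+r-1)$. ∎

**Proposition 4.3.** *If $Q$ is defined in degree $t-s$, possibly top, then $Q(B^r_{-s,t})\subset B^w$.*

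*Proof.* Let $y\in B^r_{-s,t}=B^\rho_{-s,t}$. If $\rho=2$, then $y=0$. Otherwise there is an arrow $x\rightsquigarrow y$ of length $\rho-1$, with $x$ of height $t-\rho+2$. There are three cases.

- If $i\ge p-1$, then $Q$ is defined on $x$. Proposition 4.1 gives an arrow onto $Qy$ of length $1+\varphi(t)-\varphi(t-\rho+2)$.
- If $i=0$, then $xy^{p-1}\rightsquigarrow y^p=Qy$ has length $\rho-1$.
- Otherwise $p$ is odd and $i=p-2$. Proposition 4.2 gives an arrow onto $Qy$ of length $(p-1)(\rho-2)+1$.

In each case the length is $w-1$. ∎

*Proof of Theorem 1.1(a) and (b).* An operation that is defined and not top in degree $k$ is defined in degree $k-1$. So (b) consists of Propositions 4.1 and 4.2, and it implies that $Q(Z^r)\subset Z^v$. Together with Propositions 3.3 and 4.3, this gives the maps in (a).

It remains to check that $w\le v$. The function $\varphi$ is convex with slopes at least one. This gives the inequality when $i\ge p-1$ or $\rho=2$. In the other cases $s\ge2$ and $Q$ is horizontal, so $v=p(r-1)+1\ge w$. ∎

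## 5. Convergence

**Proposition 5.1.** *For a cosimplicial $\mathcal C$-space $X$, the map $\alpha:H_*\operatorname{Tot}X\to H_*TN_*X$ preserves products and Dyer–Lashof operations.*

*Proof.* The maps of posets $\max:[q]\times[q]\to[q]$ are natural in $[q]$ and dominate both projections. So the two projections $\Delta^\bullet\times\Delta^\bullet\to\Delta^\bullet$ are joined by a chain of two homotopies. The same then holds for any two maps from a cosimplicial space to $\Delta^\bullet$.

Let $h^q$ be the discrete cosimplicial space $\Delta([q],\bullet)$. Define a cosimplicial $\mathcal C$-space by $\hat X^q=\operatorname{map}(h^q\times\Delta^\bullet,X)$. The two projections give maps of cosimplicial $\mathcal C$-spaces
$$X\xrightarrow{\ f\ }\hat X\xleftarrow{\ g\ }\operatorname{Tot}X,$$
where the last object is constant.

The projection $h^q\times\Delta^\bullet\to h^q$ has a section, given by a vertex of $\Delta^q$. By the first paragraph, it is a homotopy equivalence. Thus $f$ is a levelwise homotopy equivalence, and it induces an isomorphism $f_*$ on $H_*TN_*$.

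We have $\operatorname{Tot}\hat X=\operatorname{map}(\Delta^\bullet\times\Delta^\bullet,X)$. The maps $\operatorname{Tot}f$ and $\operatorname{Tot}g$ are induced by the two projections, so they agree in homology. Naturality of $\alpha$ now gives $f_*\alpha=g_*$. Both $f_*$ and $g_*$ come from maps of $\mathcal P$-algebras, and the result follows. ∎

*Proof of Theorem 1.1(c).* Let the cycle $a\in F^s$ represent both $\alpha(z)$ and $x$. Then $e(a)\in F^{s'}$ represents $\alpha(Qz)$ by Proposition 5.1, and it represents $Qx$ by Lemma 3.2. ∎

This argument applies to top operations as well.

## 6. The $E^2$ Page of a Free Algebra

In this section and the next, $n=\infty$. For $\Gamma\le\Sigma_m$, put $\mathbb P_\Gamma V=\mathcal O(m)\otimes_\Gamma V^{\otimes m}$. For a graded vector space $V$, put $\Phi_\Gamma V=H_*(\Gamma;V^{\otimes m})$. Then $E^2(\mathbb P_\Gamma Y)=\pi^*\Phi_\Gamma H_*Y$.

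### 6.1. Collapse for Spheres

**Lemma 6.1.** *If $V$ is a finite sum of spheres, then $C\mathbb P_\Gamma V$ has finitely many columns, and*
$$\mathcal P(m)\otimes_\Gamma(TV)^{\otimes m}\to T\mathbb P_\Gamma V$$
*is a quasi-isomorphism.*

*Proof.* The conormalization of a tensor product of spheres in columns $s_1,\dots,s_m$ is finite dimensional and vanishes beyond column $\sum s_b$. Hence $T\mathbb P_\Gamma V=\mathcal O(m)\otimes_\Gamma T(V^{\otimes m})$.

The equivariant map $\mathcal E(m)\otimes(TV)^{\otimes m}\to T(V^{\otimes m})$ extends the Alexander–Whitney map, so it is a quasi-isomorphism. Now apply $\mathcal O(m)\otimes_\Gamma-$. ∎

**Lemma 6.2.** *If $V$ is a finite sum of spheres, then the spectral sequence of $\mathbb P_mV$ collapses at $E^2$.*

*Proof.* The $E^1$ page for $\mathbb P_\Gamma V$ is finite dimensional in each degree. By Lemma 6.1, collapse is therefore equivalent to an isomorphism of vector spaces graded by degree,
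$$\pi^*\Phi_\Gamma V\cong\Phi_\Gamma(\pi^*V).\tag{2}$$

First let $\Gamma$ be the cyclic group $C_p\le\Sigma_p$. Then $\mathbb P_\Gamma V$ is a direct sum of two kinds of terms. Terms of the first kind are tensor products of $\mathcal O(p)$ with $p$ spheres. Their $E^1$ pages lie in a single row, so they collapse.

Terms of the second kind have the form $\mathbb P_\Gamma S_{st}$. For $b>0$ and a vector space $W$, the map $z\mapsto e_b\otimes z^{\otimes p}$ is a natural isomorphism $W\cong H_b(C_p;W^{\otimes p})$, where $e_b$ is the generator of the standard resolution [May, Lemma 1.3]. So $E^1(\mathbb P_\Gamma S_{st})$ lies in columns at least $s$ and heights at least $pt$, and above height $pt$ it lies in column $s$. A differential $\delta^r$ with $r\ge2$ raises both the column and the height, so it vanishes. This proves (2) for $C_p$.

Suppose that (2) holds for a group $\Gamma$ and all finite sums of spheres. Then it holds for every $V$ such that $\pi^*V$ is bounded below and finite dimensional in each degree. To see this, replace $V$ by a sum of spheres. Finite subsums are retracts, and both sides of (2) are the unions of their values on these subsums.

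By (2), this larger class of $V$ is preserved by $\Phi_\Gamma$. We have $\Phi_{C_p\wr\Gamma}=\Phi_{C_p}\Phi_\Gamma$, where $C_p\wr\Gamma=\Gamma^p\rtimes C_p$, and $\Phi_{\Gamma\times\Gamma'}=\Phi_\Gamma\otimes\Phi_{\Gamma'}$. It follows that (2) holds for products of iterated wreath products of $C_p$. In particular, it holds for a Sylow $p$-subgroup $\Gamma$ of $\Sigma_m$.

For this $\Gamma$, the transfer splits $\Phi_\Gamma\to\Phi_{\Sigma_m}$ naturally. So $E^2(\mathbb P_\Gamma V)\to E^2(\mathbb P_mV)$ is onto, and the target collapses because the source does. ∎

### 6.2. Counting Monomials

An expression built from classes by products and operations has a *formal height* $h$. It is determined by the heights of the classes and the rules
$$h(\omega\omega')=h(\omega)+h(\omega'),\qquad h(Q\omega)=\max\bigl(ph(\omega),\,h(\omega)+d\bigr).$$

*Proof of Theorem 1.2(a).* Choose a homotopy equivalence $V\to H_*Y$ from the sum of spheres indexed by the given basis. It induces an isomorphism $\pi^*\mathbb TV\to E^2(\mathbb PY)$ that preserves products and operations. Since $\mathbb T$ takes sums to tensor products, we may assume that $Y=S=S_{st}$.

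Let $H=\bigoplus_mH_*T\mathbb P_mS$. By Lemma 6.1 and Fact B, $H$ has a basis of monomials in the classes $Q^I\iota$, with $I$ basic in degree $t-s$. By Lemma 6.2, $E^2(\mathbb PS)$ is the associated graded of $H$.

By Lemmas 2.1 and 3.2, a monomial of formal height $h$ is represented by a cycle in $G^h$, and the class of this cycle is the corresponding monomial in $E^2$. It therefore suffices to prove the following count:

> In each weight and degree, the number of monomials of formal height $h$ equals the dimension of $E^2(\mathbb PS)$ in height $h$.

Indeed, the monomials of formal height at least $h$ are linearly independent in $H$. The count then makes them a basis of the corresponding stage of the filtration.

Keep $s$ fixed and let $t$ vary. We use two Poincaré series that record weight, by a variable $z$, and degree.

- Let $f_t(z)$ be the series of $\pi^*\operatorname{Sym}S_{st}$.
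- Let $g_t(z)$ be the series of the free graded commutative algebra on the $Q^{I'}\iota$, where $I'$ is basic in degree $t-s$ and has all $\nu_b\le s$.

In both algebras, everything of weight $m$ has height $mt$. For the second algebra, this holds because columns never decrease, so all the operations involved are horizontal.

Call $J$ *long* if it is basic in degree $t$. Equivalently, $J$ is admissible and has all $\nu_b>s$ in degree $t-s$. The empty sequence is long. Since the classical operations are additive, Fact B gives a cosimplicial isomorphism
$$\mathbb TS\cong\bigotimes_{J\text{ long}}\operatorname{Sym}S_{s,t+|J|}.\tag{3}$$

On the other hand, the numbers $\nu_b$ of an admissible sequence are nondecreasing. So a sequence $I$ that is basic in degree $t-s$ factors uniquely as $I'J$, where $J$ is long and $I'$ is basic in degree $t+|J|-s$ with all $\nu_b\le s$. Conversely, every such concatenation is basic, since at the junction we have $\nu_{b-1}\le s\le\nu_b-\epsilon_b$. The operations in $J$ are vertical, so $Q^J\iota$ has column $s$ and formal height $t+|J|$.

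Collapse now gives
$$\prod_{J\text{ long}} f_{t+|J|}\bigl(z^{p^{\ell(J)}}\bigr)=\prod_{J\text{ long}} g_{t+|J|}\bigl(z^{p^{\ell(J)}}\bigr).$$
These products make sense because each weight is bounded below and finite dimensional in each degree.

The empty sequence contributes $f_t(z)$ and $g_t(z)$. In weights up to $m$, the other factors involve only coefficients of weight at most $m/p$. Induction on $m$, for all $t$ at once, gives $f_t=g_t$.

Thus the two products agree factor by factor. Within each factor, the weight determines the height by the same rule on both sides. This proves the count. ∎

**Corollary 6.3.** *Let $\omega$ be an expression formed by products and operations from variables of given bidegrees. Let $\omega=\sum c_\mu\mu$ be its classical expansion in the monomial basis of Fact B. Then $h(\mu)\ge h(\omega)$ whenever $c_\mu\neq0$. On the $E^2$ page of every cosimplicial $\mathcal O$-algebra,*
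$$\omega=\sum_{h(\mu)=h(\omega)}c_\mu\,\mu.$$
*Every universally valid linear relation among such expressions follows from these.*

*Proof.* Let $V$ be the sum of spheres corresponding to the variables. By Theorem 1.2(a) and Lemma 6.2, the monomials are a basis of $\bigoplus_mH_*T\mathbb P_mV$ adapted to the filtration. The expression $\omega$ is represented by a cycle in $G^{h(\omega)}$. This gives the inequality, and it gives the formula in $E^2(\mathbb PV)$.

Any choice of values for the variables in $E^2(Y)$ is realized by a map of cosimplicial $\mathbb T$-algebras $\mathbb TV\to H_*Y$, which transports the formula. The last claim holds because the monomials are independent in $E^2(\mathbb PV)$. ∎

So the Adem and Cartan relations on $E^2$ are the classical ones with the terms of excess height deleted. For example, $Q^j(xx')$ is the sum of those $Q^bx\cdot Q^{j-b}x'$ in which both operations are horizontal or both are vertical.

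## 7. The Higher Differentials in a Free Algebra

A *paired basis* of $E^2$ is a bihomogeneous basis consisting of disjoint pairs $x\rightsquigarrow y$ and of classes $z\in\bigcap_rZ^r$. It determines the spectral sequence. By induction on $r$, the page $E^r$ has a basis given by the classes $z$ and the pairs of length at least $r$.

If $E^2(Y)$ is finite dimensional in each bidegree, then it has a paired basis. To construct one, lift a basis of each $Z^r/Z^{r+1}$ and choose a target for each lift. These targets give a basis of $B^{r+1}/B^r$. Then lift a basis of $\bigcap Z^r/\bigcup B^r$.

Fix a paired basis of $E^2(Y)$. We define the *elementary spectral sequences* by giving paired bases, with arrows written up to nonzero scalars.

**Type 0.** For each $z$ and each $I$ basic in degree $|z|$, take $\operatorname{Sym}\langle Q^Iz\rangle$ with no differentials.

For each pair $x\rightsquigarrow y$ and each $I$ allowable in degree $|x|$, put
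$$\bar x=Q^Ix,\qquad \bar y=Q^Iy,\qquad \bar r=1+h(\bar y)-h(\bar x).$$
These data contribute one factor, of one of the following two types.

**Type 1** ($p=2$, or $|\bar x|$ odd). The basis consists of $\bar y^b$ and $\bar x\bar y^b$ for $b\ge0$. The arrows are
$$\bar x\bar y^b\rightsquigarrow\bar y^{b+1},\qquad\text{of length }\bar r.$$

**Type 2** ($p$ odd and $|\bar x|=2j$). Put $\kappa=\beta Q^j\bar y$. The basis consists of $\bar x^c\kappa^b$ and $\bar x^c\bar y\kappa^b$ for $0\le c<p$ and $b\ge0$. The arrows are
$$\begin{aligned}\bar x^c\kappa^b&\rightsquigarrow\bar x^{c-1}\bar y\kappa^b\quad(0<c<p),&&\text{of length }\bar r,\\ \bar x^{p-1}\bar y\kappa^b&\rightsquigarrow\kappa^{b+1},&&\text{of length }(p-1)(\bar r-1)+1.\end{aligned}$$

Infinite tensor products are formed using the unit $1$ of each factor.

*Proof of Theorem 1.2(b).* All the listed arrows hold in the spectral sequence of $\mathbb PY$, by Propositions 4.1 and 4.2 and the Leibniz rule. The classes $Q^Iz$ lie in every $Z^r$, because $v\ge r$. So each elementary spectral sequence maps to that of $\mathbb PY$.

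Multiplying these maps gives a map of spectral sequences from the tensor product. It suffices to show that it is an isomorphism on $E^2$, and we do this by comparing with Theorem 1.2(a). Type 0 accounts for the generators on the classes $z$. Now fix a pair $x\rightsquigarrow y$, and compute all $\nu_b$ in degree $|x|$.

An allowable sequence is a basic sequence preceded by a possibly empty string of operations of index zero. So the classes $\bar x$ are the exterior generators on $x$, together with the powers $g,g^p,g^{p^2},\dots$ of each polynomial generator $g$ on $x$. Expanding exponents in base $p$, we see that the products of the listed powers of the $\bar x$ give each monomial in these generators exactly once.

A nonempty admissible sequence is basic in degree $|y|=|x|-1$ exactly when $\nu_1\ge0$. There are two possibilities. If $\nu_1\ge\epsilon_1$, the sequence is allowable in degree $|x|$. Otherwise $\nu_1=0$ and $\epsilon_1=1$, and the sequence is $\beta Q^jQ^I$, for an arbitrary allowable $I$ with $|Q^Ix|=2j$. So the generators on $y$ are exactly the classes $\bar y$ and $\kappa$.

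Finally, $\bar y$ is a polynomial generator in Type 1 and an exterior generator in Type 2, and $\kappa$ is a polynomial generator. The map on $E^2$ therefore takes a basis to a basis. ∎

**Corollary 7.1.** *Let $r,l\ge2$ be finite. Let $\theta:E^r_{-s,t}\to E^l$ be a natural function on cosimplicial $\mathcal O$-algebras, not necessarily additive. Then there is a polynomial in the symbols $Q^Ix$ and $Q^Iy$ that represents $\theta[x]$ for every arrow $x\rightsquigarrow y$ of length $r$ with $x\in E^2_{-s,t}$.*

*Proof.* By Theorem 1.2(a), the value of $\theta$ on the generating class for $\mathbb PD_{rst}$ is represented by such a polynomial. Every arrow of this shape is the image of the universal one under an algebra map $\mathbb PD_{rst}\to Y$. ∎

*Remark.* For $p=2$, Hackney defines his operations by pushing forward the unique nonzero class in the relevant bidegree of $E^2(\mathbb P_2D_{rst})$ [H1, §10]. Our class $Qx$ is nonzero there by Theorem 1.2(a), so the two constructions agree.

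## 8. The Top Operations

Let $n<\infty$, and let $Q$ be top in degree $k=t-s$.

**Proposition 8.1.** *Put $v'=\min(v,\ r+ps-s')$. Then $Q$ induces a natural function $E^r_{-s,t}\to Z^{v'}/B^w$, which is additive if $s>0$.*

*Proof.* We have $B^r=0$ in column zero. By Propositions 3.3 and 4.3, it only remains to show that $Q(Z^r)\subset Z^{v'}$. It suffices to treat the universal class $x$ for $D=D_{rst}$. Let $a\in TD$ realize $x\rightsquigarrow y$.

Projection onto the generator of bidegree $(-s,t)$ gives a surjection $D\to S=S_{st}$. We have $H_*D=S\oplus S'$, where $S'=S_{s+r,t+r-1}$. Let $R$ be the kernel of $\mathbb P_pD\to\mathbb P_pS$. This map is split onto in levelwise homology. So $E^2(R)$ is the sum of $E^2(\mathbb P_pS')$ and cross terms.

As in Proposition 3.3, the cross terms lie in columns at least $ps+r$. The page $E^2(\mathbb P_pS')$ lies in heights at least $p(t+r-1)$ and columns at least $s+r$. In degree $k+d-1$, it therefore lies in columns at least $s'+v$. So $E^2(R)$ vanishes in that degree in all columns below $s'+v'$.

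By Lemma 2.1, the cycle $\partial(e(a))$ lies in $F^{s'+r}TR$. Using (1), we can push it into $F^{s'+v'}$ one column at a time, by subtracting boundaries of chains in $F^{s'+r-1}\subset F^{s'+1}$. Subtracting these chains from $e(a)$ does not change its class in $E^2$. ∎

The second term of the minimum cannot be dropped.

**Example 8.2.** Let $p=2$, and keep the notation above. We claim that $Qx\notin Z^{r+2s-s'+1}$.

Replace $\mathcal O(2)$ by the equivalent complex $W_n$ of cellular chains on the antipodal $n$-sphere, with free generators $e_0,\dots,e_n$. Filter $K$ by placing $u$ in column $s$ and $\partial u$ in column $s+r$. There is a filtered chain map $TD\to K$ that sends the generator of bidegree $(-s,t)$ to $u$, the other generators of degree $k$ to zero, and all generators of degree $k-1$ to $\partial u$. Combined with the equivariant shuffle map $C(D\otimes D)\to CD\otimes CD$, it gives a filtered chain map
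$$\Psi:T\mathbb P_2D\to W_n\otimes_{\Sigma_2}K^{\otimes2}.$$

Suppose that $Qx$ has a representative $c$ with $\partial c\in F^{2s+r+1}$. For degree reasons, $\Psi c$ is a multiple of $e_n\otimes u\otimes u$. The boundary of this element is nonzero and lies in column $2s+r$, so $\Psi c=0$.

The image of $c$ in $T\mathbb P_2S$ is a cycle, because that complex has no columns beyond $2s$. The shuffle quasi-isomorphism sends this cycle to zero, so it is a boundary. Thus $Q\iota$ lies in some $B^l$. The same then holds after mapping to the $E_\infty$ case, which contradicts Lemma 6.2 and Theorem 1.2(a). This proves the claim.

Now take $r\ge n+3$ and $s\ge n+r-2$. Then $r+2s-s'=r+n<2r-2=w$, so $Qx$ does not survive to $E^w$. For the top operation on cosimplicial chain algebras, the target $E^w$ stated in the arXiv version of [H3] should therefore be read as $Z^r/B^w$.

## 9. The Range of Pages Is Sharp

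*Proof of Theorem 1.1(d).* The free $\mathcal C$-space $\coprod_m\mathcal C(m)\times_{\Sigma_m}\mathbf D^m$ on a cosimplicial space $\mathbf D$ has the same spectral sequence as $\mathbb PN_*\mathbf D$. We apply Theorem 1.2(b), in which each elementary factor is a direct summand of the tensor product.

First take $\mathbf D=\mathbf D_{rst}$, with its pair $x\rightsquigarrow y$. The sequence consisting of $Q$ alone is allowable in degree $|x|$. So $Qx$ supports a nonzero differential of length $v$, and it defines no class on any page after $E^v$.

For the lower end there is nothing to prove if $\rho=2$, since then $w=2$. Otherwise take $\mathbf D=\mathbf D_{\rho-1,\,s-\rho+1,\,t-\rho+2}$. Its class $y$ has bidegree $(-s,t)$ and is zero in $E^r$. The class $Qy$ appears in an elementary factor as follows.

- If $i\ge p-1$, it is $\bar y$ in the factor with $Q^I=Q$.
- If $i=0$, it is $y^p$ in the Type 1 factor with $I$ empty.
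- If $p$ is odd and $i=p-2$, it is $\kappa$ in the Type 2 factor with $I$ empty.

In each case, $Qy$ is the target of an arrow of length exactly $w-1$ in a paired basis. It is therefore nonzero in $E^l$ for $2\le l<w$, and $Q$ does not induce a map $E^r\to E^l$. ∎
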